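\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{THE TAIL OF STABLE SHIFT-COUPLINGS ON HYPERBOLIC GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stable transports give explicit shift-couplings of unimodular networks, such as extra head schemes. We determine how far the greedy stable transport moves the root on negatively curved Cayley graphs. Let $X$ be the distance to the extra head and $V(r)$ the volume of a ball of radius $r$. For fair coins on a free group, it is proved that $V(r)\,\PP[X>r]\to1$, however the group elements of equal length are ordered. On every non-elementary hyperbolic group, for every rational bias and almost every such order, $\PP[X>r]$ equals $1/V(r)$ up to a power of $r$. This is the mean-field law, and no group has a lighter tail. On $\mathbb Z$, in contrast, the tail has order $V(r)^{-1/2}$. The proofs are based on the observation that an unmatched vertex prevents almost all transport past itself.
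\end{abstract}

\maketitle

\section{Introduction}

Toss independent coins at the vertices of an infinite unimodular graph. An \emph{extra head scheme} moves the root to a head in such a way that the other coins, seen from the new root, are still i.i.d. It is the basic example of a shift-coupling in the sense of Thorisson~\cite{Th}. Khezeli~\cite{Kh} extends Thorisson's theorem to random rooted networks, and constructs such root-changes on every infinite unimodular graph by a \emph{stable transport}, a version of the Gale--Shapley matching~\cite{GS} in which vertices prefer close partners. That work gives no estimate for the displacement.

\begin{question}\label{q}
How far does a stable transport move the root?
\end{question}

For Poisson processes in $\mathbb R^d$, this is the tail problem of~\cite{HHP,HHP2,HPPS}. Those papers find the exponent only for $d=1$, where the tail is governed by the square root of the volume. The reason is that the unmatched points of the two kinds segregate into large regions, each holding the excess given by the central limit theorem. In the mean-field model~\cite{HMP,ADS} there is no segregation, and the tail is the inverse of the volume.

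We answer Question~\ref{q} for the greedy stable transport of Holroyd and Peres~\cite{HP} on hyperbolic groups. The algorithm lists the group by word length and, at step $n$, lets every vertex try the $n$-th displacement. Let $m_n$ be the expected mass still waiting at the root after $n$ steps. On every infinite group, $m_n\geq(1-o(1))/n$ (Proposition~\ref{prop:lower}). Theorem~\ref{thm:hyp} shows that this is sharp up to a power of $\log n$ on all non-elementary hyperbolic groups. Theorem~\ref{thm:free} shows that for fair coins on a free group, even the constant is sharp: $nm_n\to1$.

The spectral bound for factors of i.i.d., used alone, only gives $m_n\leq n^{-1/2+o(1)}$. The additional ingredient is \emph{screening} (Lemma~\ref{lem:basic}): while the root is waiting, any mass that passes near it must start near it. On this rare event, the transport can therefore be cut into many independent pieces at a small deterministic cost. On trees, screening also shows that waiting vertices do not cluster. An exchange of half-trees then yields the mean-field equation $m_{n-1}-m_n\approx m_n^2$.

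The algorithm is recalled in Section~\ref{sec:def} and the results are stated in Section~\ref{sec:main}. Sections~\ref{sec:hyp} and~\ref{sec:free} treat hyperbolic and free groups. The proof of a locality lemma is postponed to Section~\ref{sec:proofs}. Section~\ref{sec:bib} discusses related work.

\section{Stable Transports on Cayley Graphs}\label{sec:def}

Let $\Gamma$ be an infinite group with identity $o$ and a finite symmetric generating set. Write $|g|$ for the word length and $d(x,y):=|x^{-1}y|$. Let $N_r(x)$ be the closed ball, $V(r):=\#N_r(o)$ and $S_r:=\{g:|g|=r\}$. The Gromov product is
\[
(x|y)_z:=\tfrac12\big(d(z,x)+d(z,y)-d(x,y)\big),\qquad (x|y):=(x|y)_o .
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{definition}
\textbf{Admissible weights} are i.i.d.\ pairs $(w_1(x),w_2(x))_{x\in\Gamma}$ with values in $\{0,\dots,K\}^2$ for some $K$, such that $\EE w_1(o)=\EE w_2(o)$ and $\PP[w_1(o)\ne w_2(o)]>0$. Put $\xi:=w_2-w_1$.

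An enumeration $g_1=o,g_2,\dots$ of $\Gamma$ is \textbf{radial} if $|g_n|$ is non-decreasing. The phrase \textbf{almost every} radial enumeration refers to ordering the spheres uniformly at random and independently.
\end{definition}

Except in Section~\ref{sec:proofs}, the enumeration is fixed and only the weights are random. Each vertex plays two roles, called a \textbf{site} and a \textbf{center}. Both are called \textbf{nodes}.

\begin{algorithm}[Greedy Stable Transport~\cite{HP}]\label{alg}
Let $a_0:=w_1$ and $b_0:=w_2$. At step $n\geq1$, every site $x$ sends mass
\[
T(x,xg_n):=\min\{a_{n-1}(x),\,b_{n-1}(xg_n)\}
\]
to the center $xg_n$. The \textbf{residuals} become
\begin{equation}\label{eq:rec}
a_n(x):=\big(a_{n-1}(x)-b_{n-1}(xg_n)\big)^+,\qquad
b_n(xg_n):=\big(b_{n-1}(xg_n)-a_{n-1}(x)\big)^+.
\end{equation}
\end{algorithm}

For a radial enumeration, the steps with $|g_n|=r$ form \textbf{round} $r$, which ends with step $V(r)$. A pair $(x,y)$ of a site and a center is \textbf{used} if $T(x,y)>0$. After a pair is processed, one of its nodes has residual zero and has no farther partner. So $T$ is stable in the sense of~\cite{Kh}. Ties are broken by the enumeration here, while they are split proportionally in~\cite{Kh}. Each step removes the same expected mass from both kinds of nodes, so one can define
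\[
m_n:=\EE a_n(o)=\EE b_n(o).
\]

\begin{example}[Extra Head Scheme]\label{ex}
Let the coins show heads with rational probability $p=i/j\in(0,1)$. Let $w_1:=i$, and let $w_2:=j$ at heads and $w_2:=0$ at tails. Given the coins, choose $J=n$ with probability $T(o,g_n)/i$. Then $g_J$ is an extra head scheme \cite[Theorems~10 and~17]{HP}, and $\PP[J>n]=m_n/i$. Put $X:=|g_J|$. For $p=1/2$, this is a stable matching of the tails to the heads. The root stays in place if it is a head, and otherwise moves to its partner.
\end{example}

Note that $a_1=\xi^-$ and $b_1=\xi^+$. We will also run the algorithm with some pairs $(x,y)$, $x\neq y$, \textbf{deleted}, which means that they are skipped. The run without deletions is the \textbf{full run}. The next lemma holds for arbitrary non-negative integer weights.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item \emph{(Monotonicity)} For $n\geq1$, $a_n$ is a decreasing and $b_n$ is an increasing function of $\xi$.
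\item \emph{(Contraction)} Assume a set of pairs carries total mass $\Delta$ during the first $n$ steps. Deleting these pairs changes the residuals, after any one of those steps, by at most $2\Delta$ in $\ell^1$.
\item \emph{(Screening)} In the full run, if $a_n(z)>0$, then every pair $(x,y)$ used in the first $n$ steps satisfies $d(z,x)\leq2(x|y)_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:rec} by induction. The map $(a,b)\mapsto((a-b)^+,(b-a)^+)$ does not increase $\ell^1$ distances, and skipping a pair adds at most twice its mass to the distance. This gives (ii). For (iii), if $d(z,y)<d(x,y)$, then $(z,y)$ was processed before $(x,y)$ and left $y$ with residual zero. So $d(x,y)\le d(z,y)$, which is the claim.
\end{proof}

\section{The Tail of the Stable Transport}\label{sec:main}

\subsection{Main Theorems}

\begin{theorem}[Hyperbolic Groups]\label{thm:hyp}
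Let $\Gamma$ be a non-elementary hyperbolic group with any finite symmetric generating set. There is $C<\infty$ such that, for any admissible weights and almost every radial enumeration,
\[
\frac{1-o(1)}{n}\leq m_n\leq\frac{(\log n)^C}{n}\qquad\text{for all large }n.
\]
If $\Gamma$ is free and the generators are a free basis and its inverses, then this holds for every radial enumeration.
\end{theorem}

\begin{theorem}[Free Groups]\label{thm:free}
Let $\Gamma$ be a free group of finite rank at least two, with the word length of a free basis. For fair coins and every radial enumeration, the scheme of Example~\ref{ex} satisfies
\[
\lim_{n\to\infty}n\,\PP[J>n]=1,\qquad\text{hence}\qquad
\lim_{r\to\infty}V(r)\,\PP[X>r]=1.
\]
\end{theorem}

The lower bounds in both theorems need no geometry.

\begin{proposition}\label{prop:lower}
For every $\Gamma$, every enumeration with $g_1=o$ and all admissible weights, $\liminf_n nm_n\geq1$.
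\end{proposition}

\begin{proof}
Let $n\geq2$. The residuals are integers, so Lemma~\ref{lem:basic}(i) and Harris' inequality give
\[
m_{n-1}-m_n=\EE\min\{a_{n-1}(o),b_{n-1}(g_n)\}\leq\EE[a_{n-1}(o)b_{n-1}(g_n)]\leq m_{n-1}^2 .
\]
Also $m_n>0$, since $\xi$ can be negative on all of $g_1,\dots,g_n$. The claim is trivial unless $m_n\to0$. In that case, $1/m_n-1/m_{n-1}\leq1/(1-m_{n-1})\to1$.
\end{proof}

\subsection{An Application}

Let $h:=\lim_r r^{-1}\log V(r)$.

\begin{corollary}[Critical Exponential Moment]
On a non-elementary hyperbolic group, for every rational $p$ and almost every radial enumeration, the scheme of Example~\ref{ex} satisfies $\EE e^{\lambda X}<\infty$ if and only if $\lambda<h$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hyp} and~\eqref{eq:growth} below, $ce^{-hr}\leq\PP[X>r]\leq r^Ce^{-hr}$ for large $r$.
\end{proof}

\subsection{Notes}

Theorem~\ref{thm:hyp} uses no finite approximation of $\Gamma$ and no splitting of it. In particular, it covers hyperbolic groups with property~(T). We do not know whether its logarithmic factor can always be removed. Irrational biases and the proportional tie rule of~\cite{Kh} are not covered. The method does not address the exponent on $\mathbb Z^d$.

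\section{The Hyperbolic Case}\label{sec:hyp}

In this section, $\Gamma$ is non-elementary hyperbolic. So there is an integer $\delta\geq1$ such that
\begin{equation}\label{eq:hyp}
(x|y)_z\geq\min\{(x|v)_z,(v|y)_z\}-\delta\qquad\text{for all }x,y,z,v.
\end{equation}
Two known results are used. First, $h>0$ and
\begin{equation}\label{eq:growth}
e^{hr}\leq\#S_r\leq V(r)\leq Ce^{hr}.
\end{equation}
The upper bound is due to Coornaert~\cite{Co}, and the lower bound follows from submultiplicativity. Second, $\Gamma$ has the rapid decay property~\cite{Ha,Jo,dlH}. It gives a constant $\kappa$ such that, for $r\geq1$ and $P\subseteq N_r(o)$, convolution by $1_P$ on $\ell^2(\Gamma)$ has squared norm at most $Cr^\kappa\#P$.

\begin{lemma}\label{lem:var}
Let $B\subseteq\Gamma$ be an equivariant measurable function of the weights and $\beta:=\PP[o\in B]$. For $P\subseteq N_r(o)$, the variance of $\#(B\cap P)$ is at most $Cr^\kappa\beta\,\#P$.
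\end{lemma}

\begin{proof}
The centered count is the sum of the translates of $1_{\{o\in B\}}-\beta$ by the elements of $P$. The representation of $\Gamma$ on the mean-zero functions of an i.i.d.\ field is contained in a multiple of the regular representation~\cite{KT}. So the above norm bound applies.
\end{proof}

Given integers $r$ and $k$, stop all runs after round $r$. The \textbf{cut run} deletes the pairs $x\ne y$ with $(x|y)\leq k$. Let $\Delta$ be the mass that these pairs carry in the full run.

\begin{lemma}\label{lem:cut}
One has $\EE\Delta\leq K(r+1)V(k+2\delta+1)$. If $a_{V(r)}(o)>0$, then $\Delta\leq KV(2k)$.
\end{lemma}

\begin{proof}
By the mass transport principle,
\[
\EE\Delta=\EE\sum_{0<|y|\leq r}T(o,y)\,\#\{z:(o|y)_z\leq k\}.
\]
Fix a geodesic from $o$ to $y$. By~\eqref{eq:hyp}, each such $z$ is within distance $k+2\delta+1$ of the vertex of this geodesic at distance $\lfloor(z|y)\rfloor$ from $o$. This proves the first claim. For the second one, screening shows that all of the mass is sent from $N_{2k}(o)$.
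\end{proof}

For the rest of this section, let $r$ be large and
\[
k_0:=\lceil3h^{-1}\log r\rceil,\qquad k:=k_0+\lceil20\delta\log_2r\rceil.
\]

\begin{lemma}\label{lem:cones}
There are $z_i\in S_k$ and $P_i\subseteq S_r$, for $1\leq i\leq r^2$, such that $\#P_i\geq\#S_r/(2V(k))$, $(y|z_i)=k$ for all $y\in P_i$, and the sets
\[
U_i:=\{x:(x|z_i)>k_0+\delta\}
\]
are pairwise disjoint.
\end{lemma}

\begin{proof}
For $y\in S_r$, let $z(y)\in S_k$ lie on a geodesic from $o$ to $y$. Call $z\in S_k$ heavy if it has at least $\#S_r/(2V(k))$ preimages. Then $z(y)$ is heavy for at least half of the points $y$. Take a maximal family of heavy points $z_i$ with $(z_i|z_j)\leq k_0$ for $i\ne j$, and let $P_i$ be the preimage of $z_i$. The sets $U_i$ are disjoint by~\eqref{eq:hyp}.

Let $v_i\in S_{k_0}$ lie on a geodesic from $o$ to $z_i$. If $z(y)$ is heavy, then $(z(y)|z_i)>k_0$ for some $i$. Using~\eqref{eq:hyp} twice, one gets $(y|v_i)\geq k_0-2\delta$, that is, $d(y,v_i)\leq r-k_0+4\delta$. So, by~\eqref{eq:growth}, the family has at least $ce^{hk_0}\geq r^2$ members.
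\end{proof}

\begin{lemma}[Locality]\label{lem:local}
For almost every radial enumeration and all large $r$, the following has probability at least $1-e^{-r^2}$. For each $i$, the final residuals of the centers of $P_i$ in the cut run do not change when the weights outside $U_i$ are set to zero.
\end{lemma}

The proof is given in Section~\ref{sec:proofs}. If the Cayley graph is a tree, the conclusion holds surely and for every radial enumeration. Indeed, an undeleted pair cannot leave the subtree behind $z_i$, and this subtree lies in $U_i$.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
The lower bound is Proposition~\ref{prop:lower}. Let $B$ be the set of centers with positive residual after round $r$ of the full run. Its density $\beta$ satisfies $m_{V(r)}\leq K\beta$. Put $Q:=20K(r+1)V(2k)$. We claim that for large $r$,
\begin{equation}\label{eq:claim}
\beta\,\#S_r<2V(k)\,(r^{\kappa+1}+4Q).
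\end{equation}
The right side is at most a fixed power of $r$. Since $m_n$ is non-increasing, \eqref{eq:claim} and~\eqref{eq:growth} imply the theorem.

Assume \eqref{eq:claim} fails, so that $\beta\,\#P_i\geq r^{\kappa+1}+4Q$. By Lemma~\ref{lem:var} and Chebyshev's inequality, $\#(B\cap P_i)\geq2Q$ with probability at least $9/10$. By Lemma~\ref{lem:cut} and Markov's inequality, $2\Delta\leq Q$ with probability at least $9/10$.

Consider the cut run with the weights outside $U_i$ set to zero, and let $Z_i$ be the number of centers of $P_i$ with positive final residual in it. The variables $Z_i$ are independent. On the event of Lemma~\ref{lem:local}, contraction gives
\[
|Z_i-\#(B\cap P_i)|\leq2\Delta\qquad\text{for all }i.
\]
Hence $\PP[Z_i\geq Q]\geq1/2$.

Now suppose $a_{V(r)}(o)>0$. Then $B\cap S_r=\emptyset$, and $2\Delta<Q$ by Lemma~\ref{lem:cut}. So, on the event of Lemma~\ref{lem:local}, all of the $Z_i$ are less than $Q$. Therefore,
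\[
m_{V(r)}\leq K\,\PP[a_{V(r)}(o)>0]\leq K\big(2^{-r^2}+e^{-r^2}\big).
\]
For large $r$, this contradicts Proposition~\ref{prop:lower}.
\end{proof}

\section{The Case of Free Groups}\label{sec:free}

In this section, the Cayley graph is a tree of degree $q+1\geq4$, so $h=\log q$. The coins are fair, with $\xi=1$ at heads and $\xi=-1$ at tails. Thus $m_n$ is the probability that $o$ is a tail which is unmatched after step $n$. Exchanging heads with tails and $g_n$ with $g_n^{-1}$ preserves the matching. So every statement below about tails also holds for heads.

A \textbf{branch} is a component of the tree minus an edge, and its \textbf{top} is its vertex on that edge. For $w\neq o$, let $\Gamma_w$ be the branch of the reduced words that begin with $w$.

\subsection{Unmatched Vertices Do Not Cluster}

Fix $r$. For $x\notin W\subseteq\Gamma$, run $r$ rounds after setting $\xi:=0$ outside $W\cup\{x\}$ and $\xi(x):=-V(r)-1$. The site $x$ is then never exhausted, and is called a \textbf{sink}. Let $\sigma_x(W)$ be the number of heads matched to it. This depends only on the coins in $W$. Define the \textbf{cost}
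\[
\psi_x(W):=-\log\PP[\sigma_x(W)=0].
\]
A tail $x$ is unmatched after round $r$ of the original run if and only if $\sigma_x(\Gamma\setminus\{x\})=0$. So Theorem~\ref{thm:hyp} gives
\begin{equation}\label{eq:total}
\psi_o(\Gamma\setminus\{o\})=-\log(2m_{V(r)})=hr+O(\log r).
\end{equation}

\begin{lemma}\label{lem:sink}
Fix $D$. Let $W$ be either $\Gamma\setminus\{x\}$ or a branch not containing $x$ with top in $N_D(x)$.
\begin{enumerate}[(i)]
\item Let $W_1,\dots,W_t\subseteq W$ be disjoint branches whose tops, together with $W\setminus\bigcup_iW_i$, lie in $N_D(x)$. Then $|\sigma_x(W)-\sum_i\sigma_x(W_i)|\leq4V(2D)$.
\item For large $r$ and all $j$, $\PP[\sigma_x(W)\leq j]\leq r^{Cj}e^{-\psi_x(W)}$.
\item In the setting of (i), $\psi_x(W)=\sum_i\psi_x(W_i)+O(\log r)$.
\item If $v$ and $w$ end with the same letter and $|v|<|w|$, then $\psi_o(\Gamma_w)\leq\psi_o(\Gamma_v)$.
\end{enumerate}
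\end{lemma}

\begin{proof}
(i) Delete the pairs that are not contained in any $W_i\cup\{x\}$. The run then splits into the runs that define the $\sigma_x(W_i)$. If a deleted pair $(u,y)$ is used, then its geodesic meets $N_D(x)$, so $u\in N_{2D}(x)$ by screening. If $u=x$, then $y\in N_D(x)$. So the deleted pairs carry mass at most $2V(2D)$. Now apply contraction to the residual of $x$.

(ii) Write $\sigma:=\sigma_x(W)$, and let $\sigma^y$ be its value when the coin at $y$ is set to tails. By monotonicity, the event that $y$ is matched to the sink is increasing, and on this event $\sigma^y\leq\sigma-1$. The event $\{\sigma^y\leq j-1\}$ is decreasing and has probability at most $2\PP[\sigma\leq j-1]$. Harris' inequality and a sum over $y$ give
\[
\PP[\sigma\leq j]\leq(1+2\EE\sigma)\,\PP[\sigma\leq j-1].
\]
A sink only lowers the residuals of the centers. So $\EE\sigma_x(\Gamma\setminus\{x\})\leq\sum_{1\le n<V(r)}m_n\leq r^C$. By (i), such a bound also holds for branches. This proves (ii).

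(iii) By (i), the event $\{\sigma_x(W)=0\}$ implies that all $\sigma_x(W_i)$ are at most $4V(2D)$. Conversely, if all $\sigma_x(W_i)$ vanish, then $\sigma_x(W)\leq4V(2D)$. The claim follows from (ii) and the independence of the $\sigma_x(W_i)$.

(iv) Let $x:=vw^{-1}$. By translation, $\psi_o(\Gamma_w)=\psi_x(\Gamma_v)$. For $y\in\Gamma_v$, one has $d(x,y)>d(o,y)$, so the sink $x$ reaches $y$ later than the sink $o$. By induction on the steps, the function $b_n-a_n$ on $\Gamma_v$ is at least as large with the sink $x$ as with the sink $o$. The difference has finite support. Its sum is not changed by the pairs inside $\Gamma_v$, so at the end it equals $\sigma_o(\Gamma_v)-\sigma_x(\Gamma_v)$. Hence $\sigma_x(\Gamma_v)\leq\sigma_o(\Gamma_v)$.
\end{proof}

\begin{lemma}\label{lem:twins}
There is $c>0$ such that for all large $r$ and all $g\neq o$, the probability that $o$ and $g$ are both tails unmatched after round $r$ is at most $e^{-(h+c)r}$.
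\end{lemma}

\begin{proof}
By \eqref{eq:total} and Lemma~\ref{lem:sink}(iii), for each fixed $D\geq1$,
\begin{equation}\label{eq:sum}
\sum_{|w|=D}\psi_o(\Gamma_w)=hr+O(\log r).
\end{equation}
There are $q^2\geq9$ words of length three with a given last letter. So Lemma~\ref{lem:sink}(iv) gives
\begin{equation}\label{eq:small}
\psi_o(\Gamma_w)\leq hr/9+O(\log r)\qquad\text{if }|w|=4.
\end{equation}
Next, fix $w\neq o$. The branch $\Gamma_w$ contains words of length $|w|+2$ with any last letter. By parts (iii) and (iv) of Lemma~\ref{lem:sink}, $\psi_o(\Gamma_w)\geq\psi_o(\Gamma_v)-O(\log r)$ for every $v$ of length $|w|+3$. So \eqref{eq:sum} gives $c_w>0$ such that
\begin{equation}\label{eq:large}
\psi_o(\Gamma_w)\geq c_wr\qquad\text{for large }r.
\end{equation}

Let $W_1,\dots,W_t$ be disjoint branches and $x_i\in\{o,g\}\setminus W_i$, where the top of $W_i$ is at bounded distance from $x_i$. On the event of the lemma, all $\sigma_{x_i}(W_i)$ are bounded, by Lemma~\ref{lem:sink}(i). By independence and Lemma~\ref{lem:sink}(ii), the event has probability at most
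\[
\exp\Big(-\sum_i\psi_{x_i}(W_i)+O(\log r)\Big).
\]
It remains to choose the branches.

Suppose $|g|\geq8$. Use the sink $o$ for the branches $\Gamma_w$ with $|w|=4$ and $w$ not a prefix of $g$. Use the sink $g$ for the branches $g\Gamma_w$ with $|w|=4$ and $w$ not a prefix of $g^{-1}$. These are disjoint. By \eqref{eq:sum} and~\eqref{eq:small}, their total cost is at least $\frac{16}9hr-O(\log r)$, uniformly in $g$.

Finitely many $g$ remain. Each one translates the tree along an axis. Choose $w$ far along the axis in the direction of translation, so that $g^{-1}\Gamma_w$ is a branch that contains $\Gamma_w$ but not $o$. The set $g^{-1}\Gamma_w\setminus\Gamma_w$ contains a branch hanging off the axis. By~\eqref{eq:large} and Lemma~\ref{lem:sink}(iii),
\[
\psi_g(\Gamma_w)=\psi_o(g^{-1}\Gamma_w)\geq\psi_o(\Gamma_w)+cr.
\]
Use the sink $g$ for $\Gamma_w$, and the sink $o$ for the other $\Gamma_v$ with $|v|=|w|$. By~\eqref{eq:sum}, the total cost is at least $(h+c)r-O(\log r)$.
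\end{proof}

\subsection{Exchanging Half-Trees}

Let $\tau(u)$ be the round in which $u$ is matched, and fix an integer $s$. For an oriented edge $e=(z,z\alpha)$, call the generator $\alpha$ its \textbf{label}, and let $d(u,e)$ be the distance from $u$ to its midpoint.

\begin{definition}
The \textbf{type} of $e=(z,z\alpha)$ consists of its label and the residuals $a_n(zu),b_n(zu)$ for $|u|\leq s$ and $n\leq V(s)$. A vertex $u$ \textbf{disturbs} $e$ if $\tau(u)>s$ and $\tau(u)\geq2d(u,e)-1$.
\end{definition}

There are finitely many types. Given a type $\theta$, let $e$ be an edge with its label. Let $\pi_\theta$ be the probability that $e$ has type $\theta$, and $\pi'_\theta$ the probability that, in addition, no vertex disturbs $e$. By Theorem~\ref{thm:hyp},
\begin{equation}\label{eq:quiet}
\PP[\text{some vertex disturbs }e]\leq C\sum_{t>s}q^{t/2}m_{V(t-1)}\longrightarrow0\qquad(s\to\infty).
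\end{equation}

Let $V(r-1)<n\leq V(r+1)$ and $|d(x,e)-r/2|\leq1/2$. Define $E(x,e,\theta)$ as the event that
\begin{itemize}
\item $x$ is a tail which is unmatched after step $n$,
\item $e$ has type $\theta$, and
\item no vertex $u\neq x$ with $d(u,e)\leq(r+1)/2$ disturbs $e$.
\end{itemize}
Define $E'(x,e,\theta)$ in the same way with a head at $x$.

\begin{lemma}\label{lem:equi}
Fix $s$, $\theta$ and $\eta>0$. Let $r$ be large and $V(r-1)<n\leq V(r+1)$. Among the edges $e$ with the label of $\theta$ and $|d(o,e)-r/2|\leq1/2$, all but at most $\eta q^{r/2}$ satisfy
\[
\PP[E(o,e,\theta)]\geq(\pi'_\theta-\eta)\,m_n .
\]
The same holds for $E'$.
\end{lemma}

\begin{proof}
Suppose that the set $\mathcal E$ of exceptional edges is larger. In particular, $\pi'_\theta>\eta$. Let $A$ be the event that $o$ is a tail unmatched after step $n$. Put $k:=\lceil3h^{-1}\log r\rceil$ and $\ell:=\lceil L\log r\rceil$, where $L$ is a large constant and $\ell>2k$. We compare $r-1$ rounds of the full run and of the cut run with parameter $k$. By Lemma~\ref{lem:cut}, $\EE\Delta\leq r^C$, and $\Delta\leq r^C$ on $A$.

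Call $e\in\mathcal E$ \emph{fine} in a run if it has type $\theta$ and is disturbed by no $u$ with $|u|>\ell$ and $d(u,e)\leq(r+1)/2$. This depends only on the residuals of these vertices $u$ after the first $V(s)$ steps and at the ends of the first $r-1$ rounds. Let $\varphi$ and $\varphi'$ be the proportions of fine edges in $\mathcal E$ in the full run and in the cut run. Then $\EE\varphi\geq\pi'_\theta$.

By contraction, at most $2\Delta(r+V(s))$ vertices have different residuals in the two runs at one of the above times. If $|u|>\ell$ and $d(u,e)\leq(r+1)/2$, then the geodesics from $o$ to $u$ and to $e$ share a segment of length at least $\ell/2$. So each $u$ is relevant to at most $Cq^{(r-\ell)/2}$ edges, and
\[
|\varphi-\varphi'|\leq Cr\Delta q^{-\ell/2}.
\]
For large $L$, this tends to zero in expectation, and also uniformly on $A$.

The cut run consists of independent runs on the branches $\Gamma_w$ with $|w|=k+1$. Since $\ell>2k$, fineness of an edge in this run depends only on its own branch. Each branch contains a proportion at most $Cr^{-3}$ of $\mathcal E$. Hoeffding's inequality gives $\PP[\varphi'<\pi'_\theta-\eta/4]\leq e^{-cr^3}$. Since $\PP[A]=m_n\geq cq^{-r}$, it follows that
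\[
\EE[\varphi1_A]\geq(\pi'_\theta-\eta/2)\,m_n .
\]

Finally, if a vertex $u$ with $0<|u|\leq\ell$ disturbs an edge of $\mathcal E$, then it is unmatched after round $r-2\ell-3$. On $A$, it is necessarily a tail. By Lemma~\ref{lem:twins}, the probability that $A$ holds and such a vertex exists is at most $V(\ell)e^{-(h+c)(r-2\ell-3)}=o(m_n)$. So the average of $\PP[E(o,e,\theta)]$ over $\mathcal E$ exceeds $(\pi'_\theta-\eta)m_n$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $g=g_j$, where $|g|=r>s$ and $j\leq n\leq V(r+1)$. Let $e$ be the $\lceil r/2\rceil$-th edge of the geodesic from $o$ to $g$. Then
\[
\PP[T(o,g)=1]\geq\sum_\theta\frac{\PP[E(o,e,\theta)]\,\PP[E'(g,e,\theta)]}{\pi_\theta},
\]
where the sum is over the types with the label of $e$ and $\pi_\theta>0$.
\end{lemma}

\begin{proof}
Let $\xi^1$ and $\xi^2$ be independent coin configurations. Let $\xi'$ agree with $\xi^1$ on the side of $e$ that contains $o$, and with $\xi^2$ on the other side. Let $\xi''$ be the opposite combination. Then $\xi'$ and $\xi''$ are again independent coin configurations. Assume $\xi^1\in E(o,e,\theta)$ and $\xi^2\in E'(g,e,\theta)$. It is enough to show that $e$ has type $\theta$ in both $\xi'$ and $\xi''$, and that $T(o,g)=1$ in $\xi'$. Indeed, this bounds the term of $\theta$ in the sum by the probability that $T(o,g)=1$ and $e$ has type $\theta$.

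In the first $s$ rounds, both nodes of any pair that crosses $e$ have their residuals recorded in $\theta$. By induction on the steps, each half of $\xi'$ and of $\xi''$ evolves as in the configuration it was taken from. So $e$ has type $\theta$ in both.

Call a pair \emph{long} if it crosses $e$ and is processed after round $s$ and not later than step $j$. If a long pair is used in $\xi^1$, then its end closer to $e$ disturbs $e$, and so equals $o$. This is impossible, as $o$ is unmatched after step $n$. Likewise, $\xi^2$ uses no long pair. Therefore, the two halves of $\xi'$ keep evolving as in $\xi^1$ and $\xi^2$ until $\xi'$ uses a long pair. This happens at step $j$ at the latest, because otherwise $o$ and $g$ are both available at that step.

Let $u$ and $v$ be the ends of a long pair used by $\xi'$ at the first such step, with $d(u,e)\leq d(v,e)$, and let $t:=d(u,v)\leq r$. In the configurations they were taken from, $\tau(u)\geq t$ and $\tau(v)\geq t$. As $d(u,e)\leq t/2$, the vertex $u$ disturbs $e$ there. So $u\in\{o,g\}$, and $d(u,e)\geq(r-1)/2$. It follows that $d(v,e)\leq(t+1)/2$, so $v$ disturbs $e$ as well. Hence $\{u,v\}=\{o,g\}$.
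\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We first show that for each $\gamma>0$ and large $n$,
\begin{equation}\label{eq:two}
\PP[T(o,g_j)=1]\geq(1-\gamma)\,m_n^2\quad\text{for all but $\gamma n$ of the indices }j\in(n/2,n].
\end{equation}
By \eqref{eq:quiet} and the Cauchy--Schwarz inequality, one can choose $s$ such that for every label,
\[
\sum_\theta\frac{(\pi'_\theta)^2}{\pi_\theta}\geq\Big(\sum_\theta\pi'_\theta\Big)^2>1-\gamma.
\]
For small $\eta$, the left side still exceeds $1-\gamma$ when $\pi'_\theta$ is replaced by $(\pi'_\theta-\eta)^+$. For $j\in(n/2,n]$, the length $r=|g_j|$ takes at most two values, and satisfies $V(r-1)<n\leq V(r+1)$. Apply Lemma~\ref{lem:glue} to $g=g_j$, and Lemma~\ref{lem:equi} to the edges $e$ and $g^{-1}e$. Each edge arises in these ways from at most $Cq^{r/2}$ elements of $S_r$. So at most $C\eta n$ indices are exceptional, where $C$ does not depend on $\eta$. This proves~\eqref{eq:two}.

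Now fix $0<\epsilon\leq1/10$ and put $n':=\lfloor(1-\epsilon)n\rfloor$. By \eqref{eq:two} with $\gamma=\epsilon^3$, for large $n$,
\[
m_{n'}-m_n=\sum_{n'<j\leq n}\PP[T(o,g_j)=1]\geq\epsilon(1-\epsilon)\,nm_n^2 .
\]
In terms of $y_n:=nm_n$, this gives
\[
y_{n'}\geq(1-\epsilon-1/n)\big(1+\epsilon(1-\epsilon)y_n\big)\,y_n .
\]
If $y_n\geq1+4\epsilon$ and $n$ is large, then the right side is at least $(1+\epsilon^2)y_n$. So $y_n\leq\max\{1+4\epsilon,\;y_{n'}/(1+\epsilon^2)\}$ for all large $n$. Iteration gives $\limsup y_n\leq1+4\epsilon$. Together with Proposition~\ref{prop:lower}, this proves that $y_n\to1$.
\end{proof}

\section{Proof of the Locality Lemma}\label{sec:proofs}

A change of the weights propagates along a chain of pairs. It will be shown that such a chain has only polynomially many pairs in each ball around $o$. This is too few to go around the cut.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
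Generate the enumeration by giving each group element an independent exponential clock of rate one. The time restarts at each round, and the elements of the sphere are processed as their clocks ring. Probabilities now refer to both the clocks and the weights. We show that the conclusion fails with probability at most $e^{-3r^2}$ for large $r$. The lemma then follows from Markov's inequality and the Borel--Cantelli lemma.

\emph{Step 1: A good event.} At a given time of the cut run, call a pair of the current round \emph{live} if it is not deleted and both of its nodes have positive residual. The clock of a live pair has not rung yet, and different pairs at one node have different clocks.

Fix a node and a round. Let $D(t)$ be the number of its live pairs at time $t$, and let $Y(t)\leq K$ be the number of its pairs used in this round up to time $t$. The process $Y$ jumps at rate $D$, so $2^{-Y(t)}\exp(\frac12\int_0^tD)$ has mean one. Since $D$ is non-increasing,
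\begin{equation}\label{eq:degree}
\PP[D(t)>u/t]\leq2^Ke^{-u/2}\qquad(u>0).
\end{equation}

For an integer $R\geq r$, put $t_0:=0$ and $t_j:=(1+R^{-4})^{j-1}/V(r)$ for $1\le j\le R^6$. For large $r$, the last of these times exceeds $R^4$. The intervals $(t_j,t_{j+1}]$ in each of the first $r$ rounds are called \emph{windows}. Let $G_R$ be the event that the following hold in all of these rounds.
\begin{enumerate}[(a)]
\item All clocks ring before time $R^4$.
\item For $j\geq1$, each node in $N_{2R^3}(o)$ has at most $R^4/t_j$ live pairs at time $t_j$.
\item For no window is there a path of $R^2$ pairs that starts in $N_{2R}(o)$, whose pairs are all live at the start of the window, and whose clocks lie in the window and strictly decrease along the path.
\end{enumerate}

A path as in (c) stays in $N_{2R^3}(o)$. In each window, the degree bound times the length of the window is at most one. Here, the degree bound is $V(r)$ for $j=0$ and is given by (b) otherwise. Condition on the past at the start of a window, and assume the degree bound holds at that time. Then the expected number of such paths from a given node is at most $1/(R^2)!$. Using~\eqref{eq:degree}, one obtains
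\[
\PP[G_R^c]\leq V(r)e^{-R^4}+2rR^6\Big(2^KV(2R^3)e^{-R^4/2}+\frac{V(2R)}{(R^2)!}\Big).
\]
For large $r$, the sum over $R\geq r$ is at most $e^{-3r^2}$. From now on, assume that all of the events $G_R$ hold.

\emph{Step 2: A chain of disagreements.} Compare the cut run with the cut run whose weights vanish outside $U_i$. Suppose that their final residuals differ at a center $v_0\in P_i$. Given a node $v_j$, let $n_j\geq1$ be the first step after which its residuals differ. If $n_j=1$, then $v_j\notin U_i$, and we stop. Otherwise, the pair of $v_j$ at step $n_j$ is used in at least one of the runs, and the residuals of its other node $v_{j+1}$ differed earlier. So $n_{j+1}<n_j$. This defines a chain $v_0,\dots,v_t$ of undeleted pairs with $v_t\notin U_i$.

Fix $R\geq r$ and a window. The pairs of the chain that are processed in this window are consecutive. For each of them except the last, both nodes agree in the two runs at the start of the window. Such a pair is later used in one of the runs, so it is live at that time. A pair that meets $N_R(o)$ lies in $N_{2R}(o)$. So, by (c), the window contains at most $R^2$ pairs of the chain from the first such pair onward. Therefore,
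\begin{equation}\label{eq:few}
\text{at most $R^9$ pairs of the chain meet $N_R(o)$, for every $R\geq r$.}
\end{equation}

\emph{Step 3: The chain cannot leave $U_i$.} Put $\varrho(x,y):=2^{-(x|y)/(2\delta)}$. By~\eqref{eq:hyp}, $\varrho(x,w)\leq2\max\{\varrho(x,y),\varrho(y,z),\varrho(z,w)\}$. This implies Frink's inequality~\cite{Fr}
\[
\varrho(x_0,x_l)\leq2\sum_{j=1}^l\varrho(x_{j-1},x_j).
\]
(Remove a link such that each of the two remaining parts has at most half of the sum, and use induction.)

All pairs of the chain have Gromov product larger than $k$. A pair with product at most $j+1$ lies in $N_{j+1+r}(o)$. Since $(z_i|v_0)=k$, \eqref{eq:few} gives
\[
\varrho(z_i,v_t)\leq2\cdot2^{-k/(2\delta)}+2\sum_{j\geq k}(j+1+r)^9\,2^{-j/(2\delta)}
\leq Cr^9\,2^{-k/(2\delta)}\leq\frac Cr\,2^{-k_0/(2\delta)}.
\]
For large $r$, this means that $(z_i|v_t)>k_0+\delta$. So $v_t\in U_i$, which is a contradiction.
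\end{proof}

\section{Bibliography of Analogous Results}\label{sec:bib}

\subsection{Euclidean and Mean-Field Models}

The tail of extra head schemes was studied by Liggett~\cite{Li} and by Holroyd and Liggett~\cite{HL}. On $\mathbb Z^d$ with $d\leq2$, every scheme has $\EE X^{d/2}=\infty$. For $d\geq3$, there are schemes with tail $\exp(-cr^d)$~\cite{HP}. The stable allocation to a Poisson process is studied in~\cite{HHP,HHP2}. For the two-color stable Poisson matching in $\mathbb R^d$, Holroyd, Pemantle, Peres and Schramm~\cite{HPPS} prove that $\EE X^d=\infty$, together with a power upper bound whose exponent is $1/2$ for $d=1$ and is less than one in all dimensions. Proposition~\ref{prop:lower} is a pointwise analogue of their lower bound. Monotonicity as in Lemma~\ref{lem:basic}(i) is a basic tool in~\cite{HHP,HPPS}.

The mean-field law holds when the preferences are i.i.d.; see Holroyd, Martin and Peres~\cite{HMP} and Ahlberg, Deijfen and Sfragara~\cite{ADS}. There, the graph of possible partners is locally a tree. This is not so in Theorem~\ref{thm:free}, because neighboring vertices share a fixed proportion of their balls at every radius. Lemma~\ref{lem:twins} shows that this overlap does not create clusters.

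\subsection{Non-Amenable Spaces}

The closest earlier work is that of Angel, Ray and Spinka~\cite{ARS} on the balloon process, which is the one-color stable matching, on regular trees and in the hyperbolic plane. They bound the density of well-separated factors of i.i.d.\ by means of random regular graphs. With two colors, the unmatched points of one color need not be separated, and such random models are not available for a general hyperbolic group.

On non-amenable unimodular transitive graphs, Spinka and Yakir~\cite{SY} construct factor matchings of Poisson processes with tail $\exp(-cV(r))$. Compared with this, stability has a large cost.

The use of the regular representation in Lemma~\ref{lem:var} follows Lyons and Nazarov~\cite{LN}. Step~1 of Section~\ref{sec:proofs} adapts the degree-reduction argument of Blelloch, Fineman and Shun~\cite{BFS} for random greedy matchings of finite graphs.

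\begin{thebibliography}{99}

\bibitem{ADS} D.~Ahlberg, M.~Deijfen and M.~Sfragara, \emph{Mean field stable matchings}, arXiv:2406.04911.

\bibitem{ARS} O.~Angel, G.~Ray and Y.~Spinka, \emph{A tale of two balloons}, arXiv:2103.06847.

\bibitem{BFS} G.~Blelloch, J.~Fineman and J.~Shun, \emph{Greedy sequential maximal independent set and matching are parallel on average}, arXiv:1202.3205.

\bibitem{Co} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem{Fr} A.~H. Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. \textbf{43} (1937), 133--142.

\bibitem{GS} D.~Gale and L.~S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly \textbf{69} (1962), 9--15.

\bibitem{Ha} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

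\bibitem{dlH} P.~de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 771--774.

\bibitem{HHP} C.~Hoffman, A.~E. Holroyd and Y.~Peres, \emph{A stable marriage of Poisson and Lebesgue}, Ann. Probab. \textbf{34} (2006), 1241--1272.

\bibitem{HHP2} C.~Hoffman, A.~E. Holroyd and Y.~Peres, \emph{Tail bounds for the stable marriage of Poisson and Lebesgue}, arXiv:math/0507324.

\bibitem{HL} A.~E. Holroyd and T.~M. Liggett, \emph{How to find an extra head: optimal random shifts of Bernoulli and Poisson random fields}, Ann. Probab. \textbf{29} (2001), 1405--1425.

\bibitem{HMP} A.~E. Holroyd, J.~B. Martin and Y.~Peres, \emph{Stable matchings in high dimensions via the Poisson-weighted infinite tree}, arXiv:1708.04519.

\bibitem{HPPS} A.~E. Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm, \emph{Poisson matching}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 266--287.

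\bibitem{HP} A.~E. Holroyd and Y.~Peres, \emph{Extra heads and invariant allocations}, Ann. Probab. \textbf{33} (2005), 31--52.

\bibitem{Jo} P.~Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990), 167--196.

\bibitem{KT} A.~S. Kechris and T.~Tsankov, \emph{Amenable actions and almost invariant sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 687--697.

\bibitem{Kh} A.~Khezeli, \emph{Shift-coupling of random rooted graphs and networks}, arXiv preprint, March 2017.

\bibitem{Li} T.~M. Liggett, \emph{Tagged particle distributions or how to choose a head at random}, in: In and Out of Equilibrium, Progr. Probab. \textbf{51}, Birkh\"auser, 2002, 133--162.

\bibitem{LN} R.~Lyons and F.~Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. \textbf{32} (2011), 1115--1125.

\bibitem{SY} Y.~Spinka and O.~Yakir, \emph{Optimal factor matchings for point processes on non-amenable unimodular graphs}, arXiv:2601.08983.

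\bibitem{Th} H.~Thorisson, \emph{Transforming random elements and shifting random fields}, Ann. Probab. \textbf{24} (1996), 2057--2064.

\end{thebibliography}

\end{document}
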